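\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\co}{\colon\thinspace}

\begin{document}
\title[Separation of Coset Systems]{Separation of Coset Systems in Relatively Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coset system asks for finitely many cosets of given subgroups in prescribed relative position. Membership in a subgroup, or in a product of subgroups, is a special case. We show that the finite quotients of a relatively hyperbolic group detect every unsolvable system over finitely generated relatively quasiconvex subgroups if and only if the peripheral subgroups have the corresponding property and the fully quasiconvex subgroups are separable. It follows that finitely generated Kleinian groups and limit groups have the Herwig--Lascar property.

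The main step is a Dehn filling theorem which assumes nothing about hyperbolic groups: under the necessary peripheral hypothesis, an unsolvable system remains unsolvable in all sufficiently deep fillings. Systems over fully quasiconvex subgroups are then reduced to products by a chordal graph argument in the profinite completion.
\end{abstract}
\maketitle

\section{Main Results}

Call a subset of a group \emph{separable} if it is closed in the profinite topology. Thus residual finiteness means that $\{1\}$ is separable, and a group is \emph{LERF} when all its finitely generated subgroups are. Free groups satisfy much more. Ribes and Zalesskii \cite{RZ} separated products of finitely generated subgroups, and Herwig and Lascar \cite{HL} extended this to finite systems of equations between cosets.

Our relatively hyperbolic groups are finitely generated and may have torsion. Such a group is \emph{QCERF} if its finitely generated relatively quasiconvex subgroups are separable. Using the theorem of Agol, Groves and Manning \cite{AGM} that residual finiteness of all hyperbolic groups would make them all QCERF, Manning and Mart\'inez-Pedroza obtained the following. (A group is \emph{slender} if all its subgroups are finitely generated.)

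\begin{theorem}\cite[Theorem 1.2]{MMP}\label{t:MMP}
Let $G$ be torsion free and hyperbolic relative to slender LERF subgroups. If every hyperbolic group is residually finite, then $G$ is QCERF.
\end{theorem}

Recent preprints construct hyperbolic groups which are not residually finite \cite{OAI,ST,LM}. We do not use these examples, but they show that a useful form of Theorem \ref{t:MMP} needs a hypothesis about $G$ itself. The strongest conclusion known to us under such a hypothesis is due to Minasyan and Mineh. It extends \cite{Mi06,McC}.

\begin{theorem}\cite[Theorem 1.8]{MM}\label{t:MM}
Let $G$ be relatively hyperbolic and QCERF. Suppose that in each peripheral subgroup every product of $n$ finitely generated subgroups is separable. Then every product of $n$ finitely generated relatively quasiconvex subgroups of $G$ is separable.
\end{theorem}

We pass from products to arbitrary finite configurations of cosets.

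\begin{definition}
A \emph{coset system} $\Sigma$ of \emph{rank} $n$ in a group $G$ consists of subgroups $Q_1,\dots,Q_n$ (repetitions allowed), a finite set $V$ of \emph{points}, and a finite set of \emph{triples} $(v,i,g)\in V\times\{1,\dots,n\}\times G$. A \emph{solution} is a choice of elements $y_v\in G$ and left cosets $A_i$ of $Q_i$ with
\[ y_v\,g\in A_i\qquad\text{for every triple }(v,i,g).\]
A homomorphism $\pi$ carries $\Sigma$ to a system $\pi(\Sigma)$. We call $\Sigma$ \emph{separable} if either it has a solution, or its image in some finite quotient has none. A group has \emph{property $\HL_n$} if all systems of rank at most $n$ over finitely generated subgroups are separable.
\end{definition}

The statement $g\in Q_1\cdots Q_n$ says that a system of rank $n$ is solvable: ask that $y_{i-1},y_i\in A_i$ for $1\le i<n$, and that $y_{n-1},y_0g\in A_n$. Likewise one can express that several sets of the form $gQ_1\cdots Q_s$ have a common element. A system of rank one is solvable exactly when $g^{-1}g'\in Q_1$ for all triples $(v,1,g)$, $(v,1,g')$. In rank two one needs this condition for both subgroups, and also that the double cosets $Q_1g^{-1}g'Q_2$ coincide for all pairs of triples $(v,1,g)$, $(v,2,g')$. So $\HL_1$ is LERF, and $\HL_2$ is double coset separability. Having $\HL_n$ for all $n$ is the \emph{Herwig--Lascar property}; see \cite[Section 3]{EG}.

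Let $G$ be hyperbolic relative to $\mc P$. Following \cite{MMP}, a relatively quasiconvex subgroup is \emph{fully quasiconvex} if it meets each conjugate of each $P\in\mc P$ in a subgroup which is finite or of finite index in that conjugate. A \emph{filling} is the quotient $\pi\co G\to\bar G$ by the normal closure of subgroups $N_P\lhd P$, for $P\in\mc P$. It is \emph{peripherally finite} if each $P/N_P$ is finite. A statement holds for all \emph{sufficiently deep} fillings if there are finite index subgroups $\dot N_P<P$ such that it holds whenever $N_P<\dot N_P$ for all $P$. It holds for \emph{arbitrarily deep} fillings if, for every choice of the $\dot N_P$, it holds for some such filling.

\begin{theorem}\label{t:main}
Let $G$ be hyperbolic relative to $\mc P$, and let $n\ge1$. Every coset system of rank at most $n$ over finitely generated relatively quasiconvex subgroups of $G$ is separable if and only if
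\begin{enumerate}
\item[(a)] every $P\in\mc P$ has $\HL_n$, and
\item[(b)] every fully quasiconvex subgroup of $G$ is separable.
\end{enumerate}
Given \textup{(a)}, condition \textup{(b)} holds whenever $G$ has arbitrarily deep peripherally finite fillings which are QCERF hyperbolic groups.
\end{theorem}

The case $n=1$, together with \cite{AGM}, contains Theorem \ref{t:MMP}, with no assumption of slenderness or torsion freeness. That case can also be extracted from \cite{MMP,GM21}, and the case $n=2$ then follows from Theorem \ref{t:MM}. The new content lies in rank three and above. Condition (a) does depend on $n$: polycyclic groups have $\HL_2$, but the integral Heisenberg group fails $\HL_3$ \cite{LW}.

Finitely generated virtually abelian groups have the Herwig--Lascar property (Lemma \ref{l:basic}), so we obtain:

\begin{corollary}\label{c:abelian}
If $G$ is QCERF and hyperbolic relative to virtually abelian subgroups, then every coset system over relatively quasiconvex subgroups of $G$ is separable.
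\end{corollary}

This applies to every hyperbolic group acting geometrically on a CAT(0) cube complex, by \cite{Ag,HW}. In two classes of groups we can treat all finitely generated subgroups (see Section \ref{s:app}).

\begin{corollary}\label{c:kleinian}
Limit groups and finitely generated Kleinian groups have the Herwig--Lascar property.
\end{corollary}

Product separability of these groups is \cite[Theorem 2.2]{MM}. The Herwig--Lascar property was known for free groups \cite{HL}, and to pass to free products \cite{EG} and finite extensions \cite{EGLM}. As far as we know, Corollary \ref{c:kleinian} is new even for closed hyperbolic surfaces.

Theorem \ref{t:main} rests on three results. The first two extend \cite[Theorems 1.9 and 1.7]{MMP} from one subgroup and one element to any coset system.

\begin{theorem}\label{t:fill}
Let $G$ be hyperbolic relative to subgroups with $\HL_n$. Let $\Sigma$ be an unsolvable system of rank at most $n$ over finitely generated relatively quasiconvex subgroups $Q_i$. For all sufficiently deep fillings $\pi\co G\to\bar G$, the system $\pi(\Sigma)$ is unsolvable. If the filling is also peripherally finite, then $\bar G$ is hyperbolic and each $\pi(Q_i)$ is quasiconvex.
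\end{theorem}

\begin{theorem}\label{t:enlarge}
Under the same hypotheses, there are fully quasiconvex subgroups $H_i\supseteq Q_i$ such that $\Sigma$ remains unsolvable when each $Q_i$ is replaced by $H_i$.
\end{theorem}

\begin{theorem}\label{t:full}
Let $G$ be relatively hyperbolic, and suppose that every product of at most $n$ fully quasiconvex subgroups is separable. Then every system of rank at most $n$ over fully quasiconvex subgroups is separable.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that the systems in question are separable. Fully quasiconvex subgroups are finitely generated, so (b) holds. An unsolvable system in $P$ over finitely generated subgroups is unsolvable in $G$, by Lemma \ref{l:basic}(1). It is therefore unsolvable in a finite quotient of $G$, and hence in the image of $P$. This gives (a).

Conversely, assume (a) and (b). Theorem \ref{t:enlarge} in rank one shows that each finitely generated relatively quasiconvex subgroup is an intersection of fully quasiconvex ones, so $G$ is QCERF. Theorem \ref{t:MM} now supplies the hypothesis of Theorem \ref{t:full}. Given an unsolvable $\Sigma$, enlarge its subgroups by Theorem \ref{t:enlarge}. By Theorem \ref{t:full}, the enlarged system is unsolvable in some finite quotient, and then so is $\Sigma$.

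For the last assertion, let $H$ be fully quasiconvex and $g\notin H$. By Theorem \ref{t:fill} we may choose a QCERF hyperbolic filling in which $\pi(H)$ is quasiconvex and misses $\pi(g)$. A finite quotient of this filling separates $g$ from $H$.
\end{proof}

\begin{remark}
The closest predecessors of Theorem \ref{t:fill} are results of Groves and Manning, on a single subgroup \cite{GM21}, on double cosets \cite{GMsp}, and on products of fully quasiconvex subgroups \cite{GM23}. For free groups, Auinger, Bitterlich and Otto \cite{ABO} deduced the theorem of Herwig and Lascar from that of Ribes and Zalesskii (see also \cite{AD}). Theorem \ref{t:full} is a relatively hyperbolic counterpart of that implication. We do not decide whether residual finiteness of $G$, together with (a), implies (b).
\end{remark}

Section \ref{s:prelim} collects background. Theorem \ref{t:fill} is proved in Section \ref{s:fill}, and Theorems \ref{t:enlarge} and \ref{t:full} in Section \ref{s:full}. Section \ref{s:app} contains the proof of Corollary \ref{c:kleinian}.

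\section{Preliminaries}\label{s:prelim}

\subsection{Separability}
Write $\hat G$ for the profinite completion of $G$, and $\cl(E)$ for the closure in $\hat G$ of the image of $E\subseteq G$. A \emph{profinite solution} of a system consists of $y_v\in\hat G$ and left cosets $A_i$ of $\cl(Q_i)$ satisfying its triples. By compactness, one exists if and only if the system is solvable in every finite quotient. Any left translate of a solution is a solution. We sometimes refer to the tuple $(y_v)$ alone as the solution.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item A system in a subgroup $P<G$ which is solvable in $G$ is solvable in $P$.
\item Let $G_0\lhd G$ have finite index, and let $\Sigma$ have a profinite solution. There is a system in $G_0$, over subgroups of the form $G_0\cap s_iQ_is_i^{-1}$, which has a profinite solution and whose solvability implies that of $\Sigma$. In particular, $\HL_n$ passes from $G_0$ to $G$ \textup{(}cf. \cite{EGLM}\textup{)}.
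\item Finitely generated virtually abelian groups have $\HL_n$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply to the solution a map $G\to P$ which commutes with right multiplication by $P$.

(2) Write the profinite solution as $y_v=y'_vt_v$ and $A_i=x'_is_i\cl(Q_i)$, with $y'_v,x'_i\in\hat G_0$ and $t_v,s_i\in G$. As $\hat G_0$ is open and closed, the triple $(v,i,g)$ says that $x_i'^{-1}y'_v$ lies in the closure of $G_0\cap s_iQ_ig^{-1}t_v^{-1}$. This set is therefore nonempty, and equals $(G_0\cap s_iQ_is_i^{-1})h$ for some $h\in G_0$. The triples $(v,i,h^{-1})$ form the required system.

(3) By (2) we may take $G$ abelian. Write $A_i=x_i+Q_i$. Solvability means that a fixed element of $\bigoplus_{(v,i,g)}G/Q_i$ lies in the image of the homomorphism $(y,x)\mapsto(x_i-y_v)$. Subgroups of finitely generated abelian groups are separable.
\end{proof}

\subsection{Relative hyperbolicity}
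Let $\mc P$ be a finite nonempty collection of finitely generated subgroups of $G$; for a hyperbolic group one may use the trivial subgroup. Fix a finite symmetric generating set $S$ such that $S\cap P$ generates $P$ for each $P\in\mc P$. The \emph{cusped space} $X$ of \cite{GM08} is the Cayley graph with a \emph{horoball} attached along every left coset $aP$. This horoball has vertices $(x,k)$, for $x\in aP$ and integers $k\ge0$, where $(x,0)=x$. \emph{Vertical} edges join $(x,k)$ to $(x,k+1)$. \emph{Horizontal} edges join $(x,k)$ to $(x',k)$ when $x^{-1}x'$ has word length at most $2^k$ in $P$; for $k=0$ these are edges of the Cayley graph. The group $G$ is hyperbolic relative to $\mc P$ exactly when $X$ is hyperbolic \cite[Theorem 3.25]{GM08}.

The graph $X$ is locally finite, and $d$ will always denote its metric. The \emph{depth} of a point is its distance to the Cayley graph. For $p\in P$, let $\ell(p)$ be the distance from $1$ to $p$ within the horoball on $P$.

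An \emph{excursion} of a path is a subpath between consecutive group elements which is not an edge of the Cayley graph. It lies in one horoball. Any two elements of $aP$ are joined by a geodesic of the horoball which consists of a vertical path, at most three horizontal edges, and another vertical path \cite[Lemma 3.10]{GM08}. We call such a horoball geodesic \emph{regular}. A path between group elements is \emph{regular} if all its excursions are regular horoball geodesics. Any two group elements are joined by a regular geodesic of $X$.

Let $\delta$ be a positive integer such that geodesic triangles are $\delta$--thin. We use the standard inequalities for Gromov products,
\[(x|y)_z\le d(z,[x,y])\le(x|y)_z+\delta,\qquad (x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-\delta,\]
and the following facts.
\begin{itemize}
\item[(R1)] A point of depth $r$ on a regular path is within $r+3$ of a group element on that path.
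\item[(R2)] A regular horoball geodesic of length greater than $100\delta$ is vertical along its first and last $48\delta$ edges, and is a $10\delta$--local geodesic of $X$.
\item[(R3)] A $10\delta$--local geodesic with endpoints $x,y$ is within Hausdorff distance $3\delta$ of $[x,y]$, and has length at most $3(d(x,y)+2\delta)$ \cite[III.H.1.13]{BH}.
\end{itemize}
To check (R2), take a subpath of length at most $10\delta$. If it has a point of depth at most $10\delta$, it is vertical. Otherwise any shorter path with the same ends would stay in the horoball.

\subsection{Quasiconvex subgroups}\label{ss:qc}
A subgroup $Q$ is \emph{relatively quasiconvex} if there is a $\sigma_0$ such that every group element on a geodesic of $X$ with endpoints in $Q$ is within $\sigma_0$ of $Q$. Hruska \cite{Hr} shows that this agrees with the other usual definitions. The class contains all subgroups of peripheral subgroups, and is closed under conjugation, finite intersection and passage to finite index subgroups.

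By \cite[Theorem 9.1]{Hr}, the infinite subgroups of the form $Q\cap gPg^{-1}$ fall into finitely many $Q$--conjugacy classes, and $Q$ is hyperbolic relative to representatives of these. Hence $Q$ is finitely generated if and only if all these subgroups are (see \cite[Proposition 2.29]{Os06}). In particular, fully quasiconvex subgroups are finitely generated. They too are closed under the three operations above.

\section{Fillings of Relatively Hyperbolic Groups}\label{s:fill}

In this section every $P\in\mc P$ is LERF. For a filling $\pi\co G\to\bar G$ with kernel $K$, put $\bar X=K\backslash X$, and write $\pi$ also for the projection $X\to\bar X$. Finitely many requirements of the form ``sufficiently deep'' can be imposed at once. The trivial filling $\bar G=G$ satisfies all of them.

Since each $P$ is residually finite, sufficiently deep kernels avoid any given finite set of nontrivial elements. The Dehn filling theorem of \cite{Os07,GM08} therefore takes the following form.

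\begin{theorem}\cite[Theorem 2.1 and Proposition 2.2]{GM21}\label{t:df}
There is a $\delta$ such that, for all sufficiently deep fillings, $K\cap P=N_P$ and $\bar X$ is a $\delta$--hyperbolic cusped space for $(\bar G,\{\pi(P)\})$, up to loops and multiple edges. Given $r$, for all sufficiently deep fillings $\pi$ is isometric on the balls of radius $r$ about group elements.
\end{theorem}

We fix this $\delta$, enlarged so that (R1)--(R3) hold in $X$ and in each $\bar X$. The projection preserves depth, and $\ell(\pi(p))=\min\{\ell(s): s\in pN_P\}$.

\subsection{Fillings and quasiconvex subgroups}
The next lemma, and parts (1) and (2) of the one after it, are versions of \cite[Section 4]{GM21}, which builds on \cite{AGM}. We give proofs in the form we need.

\begin{lemma}\label{l:lift}
Let $Q$ be finitely generated and relatively quasiconvex, and let $L\ge100\delta$. The following holds for all sufficiently deep fillings. Let $q$ minimize $d(1,q)$ in $Q\cap qK$, and let $\gamma$ be a regular geodesic from $1$ to $q$. Then $\pi(\gamma)$ can be turned into a regular $10\delta$--local geodesic $\alpha$ by replacing some excursions with excursions of length greater than $L$, in the same horoballs and with the same endpoints.
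\end{lemma}
\begin{proof}
Let $U$ be the finite set of $u\in G$ with $d(1,u)\le\sigma_0$. For $u,u'\in U$ and $P\in\mc P$, the set $E=P\cap u^{-1}Qu'$ is empty or a coset of the finitely generated group $P\cap u^{-1}Qu$. So $E$ is separable in $P$. We take the filling so deep that, for each such $E$,
\begin{equation}\label{e:wide}
s\in EN_P\text{ and }\ell(s)\le L\quad\Longrightarrow\quad s\in E .
\end{equation}

Consider an excursion of $\gamma$ from $a$ to $ap$, with $p\in P$. Write $a=q_1u$ and $ap=q_2u'$, with $q_1,q_2\in Q$ and $u,u'\in U$. Then $p\in E=P\cap u^{-1}Qu'$. We claim that $\ell(\pi(p))$ either equals $\ell(p)$ or exceeds $L$. If not, some $s\in pN_P$ has $\ell(s)\le L$ and $\ell(s)<\ell(p)$. By \eqref{e:wide}, $s\in E$. The element
\[as(ap)^{-1}q=q_1(usu'^{-1})q_2^{-1}q\]
then lies in $Q\cap qK$ and is closer to $1$ than $q$ is. This proves the claim.

Whenever $\ell(\pi(p))<\ell(p)$, replace the projected excursion by a regular horoball geodesic. Call the result $\alpha$. By (R2), the old and new excursions agree along their first and last $48\delta$ edges. Let $\beta$ be a subpath of $\alpha$ of length at most $10\delta$. If $\beta$ has a point of depth at most $10\delta$, it is the projection of a subpath of $\gamma$ lying within $21\delta$ of a group element. It is then geodesic by Theorem \ref{t:df}. Otherwise $\beta$ is a horoball geodesic, too deep for a shorter path to leave the horoball.
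\end{proof}

\begin{lemma}\label{l:control}
Let $Q$ be finitely generated and relatively quasiconvex. There is a $\sigma$ such that, given $g,b\in G$ and $P\in\mc P$, the following hold for all sufficiently deep fillings.
\begin{enumerate}
\item If $z$ lies on a geodesic of $\bar X$ with endpoints in a left coset $A$ of $\pi(Q)$, then $d(z,A)\le\depth(z)+\sigma$.
\item If $\pi(g)\in\pi(Q)$, then $g\in Q$.
\item $\pi(P)\cap\pi(Qb)=\pi(P\cap Qb)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each part $q$, $\gamma$ and $\alpha$ are as in Lemma \ref{l:lift}.

(1) We may assume that the geodesic joins $1$ to $\pi(q)$. By (R3) and (R1), $z$ is within $\depth(z)+6\delta+3$ of a group element on $\alpha$. That element is the image of a group element on $\gamma$. Take $\sigma=6\delta+3+\sigma_0$.

(2) Take $L=3d(1,g)+100\delta$, and suppose that $\pi(q)=\pi(g)$. By (R3), $\alpha$ has length at most $L$, so no excursion was replaced. Hence $d(1,q)\le L$. For deep fillings $\pi$ is injective on the ball of radius $L$, and so $g=q$.

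(3) Put
\[c=d(1,b),\quad \rho=8\delta+c,\quad \lambda=3(2\rho+3+c+2\delta),\quad L=2(\lambda+\rho)+100\delta .\]
Let $\bar p\in\pi(P)\cap\pi(Qb)$. If $\ell(\bar p)\le L$, then $\bar p=\pi(s)$ for one of finitely many $s\in P$. Part (2), applied to the elements $sb^{-1}$, gives $s\in Qb$.

Suppose that $\ell(\bar p)>L$. Choose a shortest $q\in Q$ with $\pi(qb)=\bar p$. Let $\beta$ be a regular geodesic from $1$ to $\bar p$ in the horoball $B$ on $\pi(P)$. By (R2) and (R3), $\alpha$ and $\beta$ are within Hausdorff distance $\rho$. So $\alpha$ has a point in $B$ of depth greater than $\lambda+1$. Also, by (R1), every group element on $\alpha$ is within $2\rho+3$ of $1$ or of $\bar p$.

Let $\bar a$ be the last group element on $\alpha$ within $2\rho+3$ of $1$. By (R3), the part of $\alpha$ before $\bar a$ has length at most $\lambda$, so it is not all of $\alpha$. Let $\bar a'$ be the next group element on $\alpha$. It is within $2\rho+3+c$ of $\pi(q)$, so the part after $\bar a'$ also has length at most $\lambda$. The deep point must lie between $\bar a$ and $\bar a'$, which are therefore the ends of an excursion in $B$.

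Let $a,a'$ be the corresponding elements on $\gamma$. Then $a^{-1}a'\in P$. As $\lambda<L$, neither short end of $\alpha$ contains a replaced excursion. Thus $a$ and $a'^{-1}qb$ lie in the ball of radius $\lambda+c$ about $1$, and both map into $\pi(P)$. Part (2), applied to the subgroup $P$ and the group elements in this ball, shows that both lie in $P$. Hence $qb\in P\cap Qb$.
\end{proof}

We use part (1) in the following way. Suppose that $y\pi(g)$ and $y'\pi(g')$ lie in $A$, where $d(1,g),d(1,g')\le c$. Then $[y,y']$ lies within $2\delta+c$ of a geodesic with endpoints in $A$. So if $z\in\bar G$ is within $T$ of $[y,y']$, then
\begin{equation}\label{e:near}
z\,\pi(u)\in A\quad\text{for some }u\in G\text{ with }d(1,u)\le2(T+2\delta+c)+\sigma .
\end{equation}
This confines $u$ to a finite set which does not depend on the filling.

Call a solution of $\pi(\Sigma)$ \emph{parabolic} if all the $y_v$ lie in a single left coset of some $\pi(P)$.

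\begin{lemma}\label{l:parabolic}
Under the hypotheses of Theorem \ref{t:fill}, $\pi(\Sigma)$ has no parabolic solution for all sufficiently deep fillings.
\end{lemma}
\begin{proof}
Fix $P\in\mc P$. By translation it is enough to exclude solutions with all $y_v\in\pi(P)$. Discard the indices which occur in no triple, and for each remaining $i$ choose a triple $(v_i,i,g_i)$. A tuple $(y_v)$ in $P$ solves $\Sigma$ exactly when
\[y_{v_i}^{-1}y_v\in P\cap g_iQ_ig^{-1}\qquad\text{for every triple }(v,i,g).\]
By Lemma \ref{l:control}(3), applied to conjugates of the $Q_i$, a tuple in $\pi(P)$ solves $\pi(\Sigma)$ exactly when it satisfies the images of these conditions. If one of the sets $P\cap g_iQ_ig^{-1}$ is empty, we are done.

Otherwise $P\cap g_iQ_ig^{-1}=D_ip$, where $D_i=P\cap g_iQ_ig_i^{-1}$ and $p\in P$ depends on the triple. Take $p=1$ for the chosen triples. The conditions above then say that $(y_v)$ solves the system $\Sigma^P$ in $P$ with subgroups $D_i$ and triples $(v,i,p^{-1})$. This system is unsolvable, has rank at most $n$, and is over finitely generated subgroups. By $\HL_n$, it is unsolvable in $P/N_P=\pi(P)$ for all sufficiently deep $N_P$.
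\end{proof}

\subsection{Splitting a coset system}
We will cut a solution into smaller ones along a peripheral coset.

\begin{lemma}\label{l:centre}
Let $(y_v)_{v\in V}$ be elements of $\bar G$, where $r=|V|\ge3$ and $\bar X$ is $\delta$--hyperbolic. There are a partition of $V$ into nonempty sets $C_1,\dots,C_m$, with $m\ge3$, and elements $z_1,\dots,z_m$ of a single left coset of some $\pi(P)$, such that
\[d(z_j,[y_v,y_w])\le200r\delta\qquad\text{whenever }v\in C_j\text{ and }w\notin C_j .\]
\end{lemma}
\begin{proof}
Choose three members $1,2,3$ of $V$, and a point $x$ within $\delta$ of all three sides of a triangle with vertices $y_1,y_2,y_3$. Put $D=100r\delta$.

\smallskip
\noindent\emph{Case 1: $\depth(x)\le D$.}
Take $z\in\bar G$ within $D+1$ of $x$. Then $(y_a|y_b)_z\le D+1+\delta$ for distinct $a,b\in\{1,2,3\}$. Put $T=D+1+(r+1)\delta$. Let the $C_j$ be the classes of the equivalence relation generated by $(y_v|y_w)_z>T$. Distinct equivalent points satisfy $(y_v|y_w)_z>T-r\delta$, so $1,2,3$ are pairwise inequivalent. For inequivalent $v,w$ we have $d(z,[y_v,y_w])\le T+\delta$. Take every $z_j$ equal to $z$.

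\smallskip
\noindent\emph{Case 2: $\depth(x)>D$.}
Let $B$ be the horoball containing $x$, and let $x_v$ be an element of its base coset nearest to $y_v$. The geodesic $[y_v,x_v]$ contains no point of $B$ of positive depth. It remains geodesic when prolonged vertically into $B$, since any path from $y_v$ into $B$ crosses the base coset. Let the $C_j$ be the classes of the equivalence relation generated by $\ell(x_v^{-1}x_w)\le100\delta$. For each $j$, put $z_j=x_v$ for some $v\in C_j$. Equivalent points satisfy $d(x_v,x_w)\le D$.

Suppose that distinct $a,b\in\{1,2,3\}$ are equivalent. The side $[y_a,y_b]$ has a point in $B$ of depth greater than $D-\delta$. This point is within $2\delta$ of one of $[y_a,x_a]$, $[x_a,x_b]$, $[x_b,y_b]$. That is impossible, because the first and third do not enter $B$ and the second has depth at most $D/2$. So $m\ge3$.

If $v,w$ are inequivalent, join $[y_v,x_v]$ to $[x_w,y_w]$ by a regular geodesic of $B$. By (R2) the result is a $10\delta$--local geodesic. So $[y_v,y_w]$ passes within $3\delta$ of $x_v$, and within $D+3\delta$ of $z_j$ if $v\in C_j$.
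\end{proof}

\begin{definition}\label{d:split}
Let $\Sigma$ be a system and $V=C_1\sqcup\dots\sqcup C_m$ a partition into $m\ge3$ nonempty sets. An index $i$ \emph{meets} $C_j$ if there is a triple $(v,i,g)$ with $v\in C_j$. It is \emph{shared} if it meets at least two parts. A \emph{splitting} of $\Sigma$ is such a partition, together with an element $u_{ji}\in G$ whenever a shared index $i$ meets $C_j$. Introduce new points $o_1,\dots,o_m$. The splitting determines the following systems over $Q_1,\dots,Q_n$.
\begin{itemize}
\item $\Sigma_0$ has points $o_1,\dots,o_m$ and all the triples $(o_j,i,u_{ji})$.
\item For $j\ge1$, $\Sigma_j$ has points $C_j\cup\{o_j\}$, the triples of $\Sigma$ with $v\in C_j$, and the triples $(o_j,i,u_{ji})$.
\end{itemize}
\end{definition}

For $j\ge1$ the system $\Sigma_j$ has fewer points than $\Sigma$, since $m\ge3$. Solutions of these systems can be \emph{glued}. Given a solution $(z_j)$ of $\Sigma_0$, translate a solution of each $\Sigma_j$ so that $o_j$ takes the value $z_j$. If a shared index $i$ meets $C_j$, its coset in $\Sigma_j$ is then $z_ju_{ji}Q_i$, which is its coset in $\Sigma_0$. The union is therefore a solution of $\Sigma$.

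\begin{lemma}\label{l:split}
Let $\Sigma$ have at least three points, and be over finitely generated relatively quasiconvex subgroups. There is a finite set of splittings of $\Sigma$ with the following property. For all sufficiently deep fillings, every solution of $\pi(\Sigma)$ is obtained, for one of these splittings, by gluing solutions of the $\pi(\Sigma_j)$ to a parabolic solution of $\pi(\Sigma_0)$.
\end{lemma}
\begin{proof}
Let $c$ bound $d(1,g)$ over all triples, and let $\sigma$ work in Lemma \ref{l:control} for all the $Q_i$. Take the splittings with $d(1,u_{ji})\le2(200|V|\delta+2\delta+c)+\sigma$. Given a solution $(y_v),(A_i)$, apply Lemma \ref{l:centre}. If a shared index $i$ meets $C_j$, there are triples $(v,i,g)$ and $(w,i,g')$ with $v\in C_j$ and $w\notin C_j$. By \eqref{e:near}, $z_j\pi(u_{ji})\in A_i$ for some $u_{ji}$ in the allowed range. Give $o_j$ the value $z_j$.
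\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fill}]
If a sufficiently deep filling is peripherally finite, then $\bar G$ is hyperbolic relative to finite groups, and so is hyperbolic. The $\pi(Q_i)$ are relatively quasiconvex by Lemma \ref{l:control}(1), hence quasiconvex. We prove that $\pi(\Sigma)$ is unsolvable by induction on $|V|$.

Suppose that $|V|\le2$. Adding unused points, we may take $V=\{1,2\}$. If there are triples $(v,i,g)$ and $(v,i,g')$ with $g^{-1}g'\notin Q_i$, then Lemma \ref{l:control}(2) finishes the proof. Otherwise we may keep at most one triple for each pair $(v,i)$, and then discard the indices which do not occur at both points. The triples are now $(1,i,g_i)$ and $(2,i,h_i)$, for $i$ in a set $I$. Unsolvability means that
\begin{equation}\label{e:empty}
\bigcap_{i\in I}g_iQ_ih_i^{-1}=\emptyset .
\end{equation}
Let $U\subset G$ be the finite set given by \eqref{e:near} with $T=0$, for the subgroups $Q_i$ and the constants $g_i,h_i$. It contains these constants. Take the filling so deep that for all tuples $(u_i),(u'_i)\in U^I$ we have the following.
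\begin{itemize}
\item[$(*)$] If $\bigcap_i\pi(u_iQ_iu_i'^{-1})$ meets $\pi(S\cup\{1\})$ or some $\pi(P)$, then $\bigcap_iu_iQ_iu_i'^{-1}$ is nonempty.
\end{itemize}
For $S\cup\{1\}$ this follows from Lemma \ref{l:control}(2). For $P$ it follows from Lemma \ref{l:parabolic}, applied to the system with triples $(1,i,u_i)$ and $(2,i,u'_i)$.

Suppose that $\pi(\Sigma)$ has a solution. Let $y_1=z_0,z_1,\dots,z_k=y_2$ be the group elements along a geodesic; if $y_1=y_2$, take $k=1$. By \eqref{e:near} there are $u_{l,i}\in U$ with $z_l\pi(u_{l,i})\in A_i$, and we may take $u_{0,i}=g_i$ and $u_{k,i}=h_i$. Each $z_l^{-1}z_{l+1}$ lies in $\pi(S\cup\{1\})$ or in some $\pi(P)$. It also lies in $\bigcap_i\pi(u_{l,i}Q_iu_{l+1,i}^{-1})$. By $(*)$ we can choose $t_l\in\bigcap_iu_{l,i}Q_iu_{l+1,i}^{-1}$. The product $t_0t_1\cdots t_{k-1}$ contradicts \eqref{e:empty}.

Now suppose that $|V|\ge3$, and consider the finitely many splittings of Lemma \ref{l:split}. Since solutions can be glued, for each splitting one of $\Sigma_0,\dots,\Sigma_m$ is unsolvable. If it is $\Sigma_j$ with $j\ge1$, then $\pi(\Sigma_j)$ is unsolvable for deep fillings, by induction. If it is $\Sigma_0$, then $\pi(\Sigma_0)$ has no parabolic solution for deep fillings, by Lemma \ref{l:parabolic}. Lemma \ref{l:split} now shows that $\pi(\Sigma)$ is unsolvable for all sufficiently deep fillings.
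\end{proof}

\begin{remark}
The peripheral hypothesis in Theorem \ref{t:fill} is necessary. If the conclusion holds for all unsolvable systems of rank at most $n$, apply it to a system in $P$, using Lemma \ref{l:basic}(1) and a peripherally finite filling. This shows that $P$ has $\HL_n$.
\end{remark}

\section{Fully Quasiconvex Subgroups}\label{s:full}

\subsection{Combination with parabolic subgroups}
We enlarge subgroups as in \cite{MMP}, using the following result.

\begin{theorem}\cite[Theorem 1.1]{MP}\label{t:comb}
Let $Q$ be relatively quasiconvex and let $P'$ be a conjugate of a peripheral subgroup. There is a finite set $F\subset P'\setminus Q$ with the following property. If $Q\cap P'<R<P'$ and $R\cap F=\emptyset$, then $H=\langle Q,R\rangle$ is relatively quasiconvex, and every infinite parabolic subgroup of $H$ is conjugate in $H$ into $Q$ or into $R$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:enlarge}]
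By Theorem \ref{t:fill} there is a peripherally finite filling, with kernel $K$, in which $\Sigma$ is unsolvable. It suffices to show that each finitely generated relatively quasiconvex $Q$ lies in a fully quasiconvex subgroup of $QK$, since enlarging $Q_i$ within $Q_iK$ does not change $\pi(\Sigma)$.

Call a conjugate $P'$ of a peripheral subgroup \emph{bad for $Q$} if $D=Q\cap P'$ is infinite and has infinite index in $P'$. We induct on the number of $Q$--conjugacy classes of bad subgroups, which is finite by \S\ref{ss:qc}. If there are none, $Q$ is fully quasiconvex.

Let $P'$ be bad. The group $D$ is finitely generated, hence separable in $P'$. So there is a finite index normal subgroup $N$ of $P'$, contained in $K$, such that $R=DN$ misses the set $F$ of Theorem \ref{t:comb}. Then $H=\langle Q,R\rangle$ is finitely generated, relatively quasiconvex, and contained in $QK$.

Let $P''$ be bad for $H$. After conjugating in $H$, the group $H\cap P''$ lies in $Q$ or in $R$. In the second case $P''\cap P'$ is infinite, so $P''=P'$. But $P'$ is not bad for $H$. Hence $P''$ is bad for $Q$, and is not $Q$--conjugate to $P'$. Thus $H$ has fewer classes of bad subgroups than $Q$, and induction applies.
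\end{proof}

\subsection{Polygons of cosets}
The \emph{foot} of a vertex $(x,k)$ of $X$ is the group element $x$.

\begin{lemma}\label{l:foot}
Let $Q$ be fully quasiconvex and $\rho\ge0$. There is a $\rho'$ such that, if a vertex $z$ is within $\rho$ of a geodesic with endpoints in a left coset $A$ of $Q$, then the foot of $z$ is within $\rho'$ of $A$.
\end{lemma}
\begin{proof}
We may take $A=Q$. As in Lemma \ref{l:lift}, an excursion of the geodesic runs from $qu$ to $qup$, where $q\in Q$, $p\in P\cap u^{-1}Qu'$, and $u,u'$ lie in a fixed finite set. The group $P\cap u^{-1}Qu$ is finite or has finite index in $P$. So there is a $\lambda\geq1$, depending only on $Q$, such that each excursion either has length at most $\lambda$, or lies in a horoball whose whole base coset is within $\lambda$ of $Q$.

Let $z'$ be a point of the geodesic within $\rho$ of $z$. If $z'$ lies on an excursion of the second kind at depth greater than $\rho$, then $z$ lies in the same horoball, and its foot is within $\lambda$ of $Q$. Otherwise $d(z',Q)\le\lambda+\sigma_0+\rho+1$. This bounds both $d(z,Q)$ and the depth of $z$, and so bounds the distance from the foot to $Q$.
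\end{proof}

\begin{lemma}\label{l:polygon}
Let $m\ge3$, let $Q_1,\dots,Q_m$ be fully quasiconvex, and let $g_1,\dots,g_m\in G$. There is a finite set $F\subset G$ with the following property. Suppose that $a_l\in G$ and $h_l\in Q_l$ satisfy $a_{l+1}=a_lh_lg_l$, with indices modulo $m$. Then there is a $z\in G$ such that $zF$ meets $a_lQ_l$ for all $l\in J$, where $J$ is either $\{1,2,3\}$ or $\{2,k\}$ for some $4\le k\le m$.
\end{lemma}
\begin{proof}
Put $\gamma_l=[a_l,a_lh_l]$ and $\rho=2m\delta+\max_ld(1,g_l)$. The $\gamma_l$ are alternate sides of a geodesic $2m$--gon, so $\gamma_2$ lies within $\rho$ of the union of the other $\gamma_l$. Suppose that no point of $\gamma_2$ is within $\rho$ of any $\gamma_k$ with $k\ge4$. Then $\gamma_2$ is covered by the closed $\rho$--neighborhoods of $\gamma_1$ and $\gamma_3$. It meets both, so by connectedness it has a point in both. In either case some vertex is within $\rho+1$ of $\gamma_l$ for all $l\in J$, with $J$ as stated. Let $z$ be its foot, and apply Lemma \ref{l:foot}.
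\end{proof}

\subsection{Cosets in the profinite completion}
For the rest of this section we assume that products of at most $n$ fully quasiconvex subgroups are separable. In particular, $G$ embeds in $\hat G$. A \emph{translate} is a set $aQb$, with $a,b\in G$ and $Q$ fully quasiconvex. A nonempty intersection of two translates is a translate. Part (2) of the next lemma is a form of the Wilson--Zalesskii property; its derivation from double coset separability is due to Minasyan \cite{Mi23}.

\begin{lemma}\label{l:dense}
\begin{enumerate}
\item Let $Q_1,\dots,Q_m$ be fully quasiconvex, with $m\le n$, and let $g_l\in G$. Every solution of $h_1g_1\cdots h_mg_m=1$ with $h_l\in\cl(Q_l)$ is a limit of solutions with $h_l\in Q_l$.
\item For translates $E_1,\dots,E_m$ with $m\le n$, we have $\bigcap_l\cl(E_l)=\cl(\bigcap_lE_l)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $M\lhd G$ have finite index, and choose $q_l\in Q_l$ with $h_l\in q_l\cl(Q_l\cap M)$. The set $q_1(Q_1\cap M)g_1\cdots q_m(Q_m\cap M)g_m$ has $1$ in its closure. It has the form $H_1\cdots H_mg$ with each $H_l$ fully quasiconvex, so it is separable, and it contains $1$. This gives a solution congruent to $(h_l)$ modulo $\cl(M)$.

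(2) For $m=2$, a point of $\cl(aQb)\cap\cl(a'Q'b')$ gives an equation $ahb=a'h'b'$, to which (1) applies. The general case follows by induction.
\end{proof}

A \emph{closed coset} is a set $A=x\cl(Q)$, with $x\in\hat G$ and $Q$ fully quasiconvex. Its \emph{saturation} is the subset $AG$ of $\hat G$.

\begin{lemma}\label{l:chordal}
Let $A_1,\dots,A_n$ be closed cosets. Let $\Gamma$ be the graph on $\{1,\dots,n\}$ in which distinct $i,j$ are adjacent when $A_iG\cap A_jG\ne\emptyset$.
\begin{enumerate}
\item Every cycle of length at least four in $\Gamma$ has a chord.
\item If $I$ is a clique of $\Gamma$, then $\bigcap_{i\in I}A_iG\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider any closed cosets $B_1,\dots,B_m$, with $3\le m\le n$, such that cyclically consecutive saturations meet. Let $B_l$ be a coset of $\cl(Q_l)$. There are $a_l\in B_l$, $h_l\in\cl(Q_l)$ and $g_l\in G$ with $a_{l+1}=a_lh_lg_l$. Translate so that $a_1=1$. By Lemma \ref{l:dense}(1), $(h_l)$ is the limit of a sequence of solutions of $h_1g_1\cdots h_mg_m=1$ in $\prod_lQ_l$. Each term gives a polygon in $G$ with $a_1=1$, and Lemma \ref{l:polygon} applies to all of them with the same set $F$. Pass to a subsequence on which $J$ and the elements of $F$ used are constant, and the elements $z$ converge in $\hat G$. The limit lies in $\bigcap_{l\in J}B_lG$.

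For $m\ge4$, the set $J$ contains two nonconsecutive indices, which proves (1). For $m=3$, we have shown that three pairwise intersecting saturations have a common point.

We next show, for $n\ge2$, that a nonempty intersection $B_1G\cap B_2G$ is the saturation of a closed coset. Choose $z\in B_1$ and $b\in G$ with $zb\in B_2$. Put $B=z\cl(Q_1\cap bQ_2b^{-1})$. Clearly $BG\subseteq B_1G\cap B_2G$. Conversely, each element of the intersection lies in some $z'G$, where $z'\in B_1$ and $z'b'\in B_2$ for some $b'\in G$. By Lemma \ref{l:dense}(2),
\[z^{-1}z'\in\cl(Q_1)\cap\cl(bQ_2b'^{-1})=\cl(Q_1\cap bQ_2b'^{-1})=\cl(Q_1\cap bQ_2b^{-1})\,t\]
for some $t\in G$. So $z'\in BG$.

Part (2) now follows by induction on the number of saturations. Given more than three which pairwise intersect, replace two of them by their intersection. By the case of three, it meets each of the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:full}]
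Let $(y_v),(A_i)$ be a profinite solution of a system over fully quasiconvex subgroups $Q_1,\dots,Q_n$. We construct a solution in $G$.

Let $\Gamma$ be the graph of Lemma \ref{l:chordal}. Since $\Gamma$ is chordal, it has a clique tree \cite{Ga}. This is a finite tree whose nodes $\kappa$ are labelled by the maximal cliques $I(\kappa)$, such that for each $i$ the nodes with $i\in I(\kappa)$ span a subtree. For each node, choose $c_\kappa\in\bigcap_{i\in I(\kappa)}A_iG$.

For $v\in V$, the indices $i$ occurring in triples $(v,i,g)$ form a clique, because $y_v\in A_iG$ for each of them. Attach a new leaf $\kappa_v$ with this label to a node whose label contains it, and put $c_{\kappa_v}=y_v$. The subtree property still holds.

For every node $\kappa$ and every $i\in I(\kappa)$, choose $b_{\kappa,i}\in G$ with $c_\kappa b_{\kappa,i}\in A_i$. If $\kappa$ and $\kappa'$ are adjacent, then
\[c_\kappa^{-1}c_{\kappa'}\in\bigcap_{i\in I(\kappa)\cap I(\kappa')}\cl\bigl(b_{\kappa,i}Q_ib_{\kappa',i}^{-1}\bigr).\]
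By Lemma \ref{l:dense}(2), the corresponding intersection without closures is a nonempty subset of $G$. Working outwards from a root of the tree, we can therefore choose $c'_\kappa\in G$ so that $c_\kappa'^{-1}c'_{\kappa'}$ lies in this subset for every edge. By the subtree property, the coset
\[A'_i=c'_\kappa b_{\kappa,i}Q_i\]
is the same for all nodes $\kappa$ with $i\in I(\kappa)$.

Put $y'_v=c'_{\kappa_v}$. For a triple $(v,i,g)$, both $y_vg$ and $y_vb_{\kappa_v,i}$ lie in $A_i$. So $b_{\kappa_v,i}^{-1}g\in G\cap\cl(Q_i)=Q_i$, and hence $y'_vg\in A'_i$.
\end{proof}

\section{Applications to $3$--manifolds and limit groups}\label{s:app}

\subsection{Limit groups}
A limit group is hyperbolic relative to finitely generated abelian subgroups, and all its finitely generated subgroups are relatively quasiconvex \cite{Da}. It is LERF by \cite{Wi}. Corollary \ref{c:abelian} therefore proves Corollary \ref{c:kleinian} for limit groups.

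\subsection{Kleinian groups}
Here we must also allow virtual fiber subgroups, which are not relatively quasiconvex. They impose linear conditions on a solution, and the next lemma lets us meet those conditions.

\begin{lemma}\label{l:linear}
Let $G$ be hyperbolic relative to abelian subgroups, and let $\Sigma$ be a system over relatively quasiconvex subgroups. The image in $H_1(G;\ZZ)^V$ of the set of solutions $(y_v)$ is a finite union of cosets of subgroups.
\end{lemma}
\begin{proof}
We induct on $|V|$; the case $|V|\le1$ is trivial. If $|V|=2$, the set of solutions is empty or consists of all $(y,yt)$, with $y\in G$ and $t$ in a fixed coset of a subgroup.

If $|V|\ge3$, apply Lemma \ref{l:split} to the trivial filling. The set of solutions is a finite union, over splittings and over $P\in\mc P$, of the sets of tuples
\[y_v=z\,p_j\,w_v\qquad(v\in C_j).\]
Here $z\in G$ is arbitrary, $(p_j)$ is a solution of $\Sigma_0$ with values in $P$, and $(w_v)_{v\in C_j}$ is a solution of $\Sigma_j$ in which $o_j$ has the value $1$. These choices are independent.

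As in the proof of Lemma \ref{l:parabolic}, the possible $(p_j)$, if there are any, are the solutions of a system $\Sigma_0^P$ in the abelian group $P$. They form a coset in $P^m$. In homology, the possible $(w_v)$ are the image of all solutions of $\Sigma_j$ under the homomorphism which subtracts the $o_j$--coordinate from the others. By induction they form a finite union of cosets. Finite unions of cosets are preserved by sums and by homomorphisms, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:kleinian} for Kleinian groups]
By Selberg's lemma and Lemma \ref{l:basic}(2), we may assume that $G$ is torsion free and preserves orientation. We use the following known facts; see \cite[Sections 1 and 5]{MMP} for the first two.
\begin{itemize}
\item Up to isomorphism, $G$ is geometrically finite. It is then hyperbolic relative to abelian subgroups, and its geometrically finite subgroups are relatively quasiconvex.
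\item By tameness and Canary's covering theorem, every other finitely generated subgroup $Q$ is a virtual fiber. That is, for some finite index $G_1<G$, the group $Q\cap G_1$ is the kernel of a homomorphism $G_1\to\ZZ$.
\item $G$ is LERF \cite[Corollary 9.4]{Ag}.
\end{itemize}

Let $\Sigma$ be a system over finitely generated subgroups which has a profinite solution. Apply Lemma \ref{l:basic}(2) to a finite index normal subgroup contained in all the relevant groups $G_1$. We may then assume that each $Q_i$ is either relatively quasiconvex or the kernel of a homomorphism $\phi_i\co G\to\ZZ$.

Let $\Sigma'$ be the part of $\Sigma$ involving subgroups of the first kind. For a subgroup of the second kind, the triples $(v,i,g)$ say that the integers $\phi_i(y_vg)$ are all equal. Together these conditions take the form $\psi(y)=\xi$, for a homomorphism $\psi\co G^V\to\ZZ^r$ and some $\xi\in\ZZ^r$. Let $Z\subseteq\ZZ^r$ be the image under $\psi$ of the set of solutions of $\Sigma'$. We must show that $\xi\in Z$.

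Let $(\hat y_v)$ be the profinite solution. Fix $k\ge1$, let $M$ be the kernel of $G\to H_1(G;\ZZ/k)$, and choose $t_v\in G$ with $\hat y_v\in t_v\cl(M)$. Add to $\Sigma'$ a point $o$, and for each $v$ a coset of $M$ which must contain $y_v$ and $y_ot_v$. The new system is over relatively quasiconvex subgroups, and has a profinite solution with $y_o=1$. By Corollary \ref{c:abelian} it has a solution in $G$, which we translate so that $y_o=1$. Then $y_v\in t_vM$ for all $v$, and so $\psi(y)\equiv\xi\pmod k$.

Thus $\xi$ lies in the profinite closure of $Z$. By Lemma \ref{l:linear}, $Z$ is a finite union of cosets of subgroups of $\ZZ^r$, so it is closed. Hence $\xi\in Z$, and $\Sigma$ has a solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

\bibitem{AGM} I. Agol, D. Groves and J. F. Manning, \emph{Residual finiteness, QCERF and fillings of hyperbolic groups}, Geom. Topol. 13 (2009).

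\bibitem{AD} J. Almeida and M. Delgado, \emph{Sur certains syst\`emes d'\'equations avec contraintes dans un groupe libre}, Portugal. Math. 56 (1999).

\bibitem{ABO} K. Auinger, J. Bitterlich and M. Otto, \emph{Finite approximation of free groups II: the theorems of Ash, Herwig--Lascar and Ribes--Zalesskii -- revisited and strengthened}, arXiv:2507.11685.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Da} F. Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003).

\bibitem{EG} M. Etedadialiabadi and S. Gao, \emph{On extensions of partial isomorphisms}, arXiv:1908.02965.

\bibitem{EGLM} M. Etedadialiabadi, S. Gao, F. Le Ma\^itre and J. Melleray, \emph{Dense locally finite subgroups of automorphism groups of ultraextensive spaces}, arXiv:2004.14138.

\bibitem{Ga} F. Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B 16 (1974).

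\bibitem{GM08} D. Groves and J. F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).

\bibitem{GM21} D. Groves and J. F. Manning, \emph{Quasiconvexity and Dehn filling}, Amer. J. Math. 143 (2021); arXiv:1708.07968.

\bibitem{GMsp} D. Groves and J. F. Manning, \emph{Specializing virtually special groups}, preprint, 2020.

\bibitem{GM23} D. Groves and J. F. Manning, \emph{Hyperbolic groups acting improperly}, Geom. Topol. 27 (2023).

\bibitem{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem{HL} B. Herwig and D. Lascar, \emph{Extending partial automorphisms and the profinite topology on free groups}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{Hr} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).

\bibitem{LM} W. Lee and A. Miasnikov, \emph{Exotic torsion-free hyperbolic groups from a new model of random groups I}, arXiv:2612.02155.

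\bibitem{LW} J. C. Lennox and J. S. Wilson, \emph{On products of subgroups in polycyclic groups}, Arch. Math. 33 (1979).

\bibitem{MMP} J. F. Manning and E. Mart\'inez-Pedroza, \emph{Separation of relatively quasiconvex subgroups}, Pacific J. Math. 244 (2010); arXiv:0811.4001.

\bibitem{MP} E. Mart\'inez-Pedroza, \emph{Combination of quasiconvex subgroups of relatively hyperbolic groups}, Groups Geom. Dyn. 3 (2009).

\bibitem{McC} C. McClellan, \emph{Separable at birth: products of full relatively quasi-convex subgroups}, Ph.D. thesis, University of Illinois at Chicago, 2019.

\bibitem{Mi06} A. Minasyan, \emph{Separable subsets of GFERF negatively curved groups}, J. Algebra 304 (2006).

\bibitem{Mi23} A. Minasyan, \emph{On double coset separability and the Wilson--Zalesskii property}, Bull. Lond. Math. Soc. 55 (2023).

\bibitem{MM} A. Minasyan and L. Mineh, \emph{Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups}, arXiv:2207.03362.

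\bibitem{OAI} OpenAI, \emph{A torsion-free hyperbolic group that is not residually finite}, preprint, September 2026, github.com/openai/math.

\bibitem{Os06} D. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).

\bibitem{Os07} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{On the profinite topology on a free group}, Bull. London Math. Soc. 25 (1993).

\bibitem{ST} H. Sandhu and A. Thom, \emph{An example of a non-sofic hyperbolic group}, arXiv:2610.24836.

\bibitem{Wi} H. Wilton, \emph{Hall's theorem for limit groups}, Geom. Funct. Anal. 18 (2008).

\end{thebibliography}
\end{document}
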